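\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it{Proof.} \hskip 2pt}}
\newcommand{\tr}{\mathsf{T}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf A short proof of the Morales--Pak--Panova formula

for reverse plane partitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Morales, Pak and Panova conjectured a Hankel determinant of $q$-Euler numbers for the generating function of reverse plane partitions of a skew staircase shape. Their conjecture was settled by Hwang, Kim, Yoo and Yun, and by Guo, Zhao and Zhong. We give a short proof that uses neither lattice paths nor an involution. Up to explicit powers of $q$, the two sides of the formula are the same minor of a power of the transfer matrix of alternating words.
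\end{abstract}

\section{Introduction}

Naruse's hook length formula \cite{Nar} counts the standard Young tableaux of a skew shape. While studying its $q$-analogues, Morales, Pak and Panova \cite{MPP1,MPP2} were led to conjecture a determinant formula for the reverse plane partitions whose shape is the difference of two staircases. The formula has since been proved by cancelling terms among families of paths or words. In this paper, we derive it from two elementary properties of one triangular matrix.

Write $(i,j)$ for the square in row $i$ and column $j$, and let $\delta_n=(n-1,n-2,\ldots,1)$. The shape we are concerned with is
\[
\delta_{n+2k}/\delta_n=\{(i,j)\,|\, i,j\geq 1,\ n<i+j\leq n+2k\}.
\]
A reverse plane partition $\pi$ of this shape is a filling by nonnegative integers that weakly increases along rows and down columns. The set of these fillings is denoted by $\mathrm{RPP}(\delta_{n+2k}/\delta_n)$, and $|\pi|$ is the sum of the entries of $\pi$.

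The Euler number $E_{2m+1}$ is the size of the set $\mathrm{Ralt}_{2m+1}$ of reverse alternating permutations of $\{1,\ldots,2m+1\}$, namely, those with $\sigma_1<\sigma_2>\sigma_3<\cdots$. One such permutation is $\kappa=1\,3\,2\,5\,4\cdots(2m+1)(2m)$. Put
\[
E^*_{2m+1}(q)=\sum_{\sigma\in \mathrm{Ralt}_{2m+1}}q^{\mathrm{maj}(\kappa\circ\sigma^{-1})},
\qquad
\widetilde{E}^*_{2m+1}(q)=\frac{E^*_{2m+1}(q)}{(1-q)(1-q^2)\cdots(1-q^{2m+1})}.
\]
Here $\mathrm{maj}(w)$ is the sum of the descents of $w$, that is, of the indices $r$ with $w_r>w_{r+1}$. The permutation $\kappa\circ\sigma^{-1}$, written $\sigma^{-1}\kappa$ in \cite{GZZ}, results from applying $\kappa$ to each value of $\sigma^{-1}$. The following statement is \cite[Conjecture 9.6]{MPP2}.

\begin{thm}[\mdseries{\cite{GZZ,HKYY}}]\label{main}
Let $n,k\geq 1$ and $N=k(k-1)(6n+8k-1)/6$. Then
\begin{equation}\label{formula}
q^{N}\sum_{\pi\in \mathrm{RPP}(\delta_{n+2k}/\delta_n)}q^{|\pi|}
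=\det\left[\widetilde{E}^{*}_{2(n+i+j)-3}(q)\right]_{i,j=1}^{k}.
\end{equation}
\end{thm}

Hwang, Kim, Yoo and Yun \cite{HKYY} proved this by passing from weakly to strictly non-intersecting lattice paths. Guo, Zhao and Zhong \cite{GZZ} built a sign-reversing involution on arrays of alternating words. The shortest earlier route known to us, and the closest to this paper, is through the work of Cigler and Krattenthaler \cite{CK}. They encode bounded alternating words as paths in a planar graph and apply the Lindstr\"om--Gessel--Viennot lemma \cite{GV,Lin} to count certain alternating tableaux. They then convert these tableaux into bounded plane partitions of skew staircase shape. With weights on the paths, their method also yields Theorem \ref{main} and its bounded version \eqref{bounded} below, so we claim no new identity.

Our proof needs no path model, no involution (direct or inside the Lindstr\"om--Gessel--Viennot lemma), no planarity argument to rule out nontrivial permutations, and no intermediate tableaux. We work with the matrix $U$ of the relation $a\geq b$ and take a single principal minor of a power of $U^{\tr}U$. Since $U^{-1}$ is bidiagonal, this minor gives the determinant in \eqref{formula}. Since the minors of $U$ detect interlacing, it also counts reverse plane partitions. The only result we quote is the Cauchy--Binet formula; even the case $k=1$ is reproved.

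The individual devices are known, and our contribution is their combination. Turning a Hankel determinant into a principal minor by means of a tridiagonal matrix is standard in the theory of orthogonal polynomials. Jang, Kim, Kim, Song and Song \cite[Section 6]{JKKSS} use this device for reciprocity theorems in the setting of \cite{CK}, and Hopkins and Zaimi \cite{HZ} use minors of matrix powers for the same purpose. Cutting a plane partition into interlacing diagonals is familiar from Okounkov and Reshetikhin \cite{OR}. The determinant that detects interlacing is classical; see, for example, Warren \cite{War}.

\section{The transfer matrix of alternating words}

In this section, we introduce the transfer matrix $T$ and express the determinant in \eqref{formula} through one minor of a power of $T$.

An alternating word is a sequence $W=a_1a_2\cdots a_p$ of nonnegative integers with $a_1\geq a_2\leq a_3\geq\cdots$, and $|W|$ is the sum of its letters. The first lemma amounts to the case $k=1$ of Theorem \ref{main}, due to Morales, Pak and Panova \cite{MPP2}. For completeness, we include the usual $P$-partition argument of Stanley \cite[Section 3.15]{Sta}.

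\begin{lem}\label{words}
For $m\geq 1$, the sum of $q^{|W|}$ over the alternating words of length $p=2m+1$ is $\widetilde{E}^*_{p}(q)$.
\end{lem}

\pf Given any word $W=a_1\cdots a_p$ of nonnegative integers, rank its positions $i$ by decreasing $a_i$, breaking ties by increasing $\kappa_i$. Let $\sigma_i$ be the rank of $i$. If $i$ is odd and $j=i\pm1$, then $\kappa_i<\kappa_j$, so $a_i\geq a_j$ is equivalent to $\sigma_i<\sigma_j$. Thus $W$ is alternating exactly when $\sigma\in\mathrm{Ralt}_p$.

For a fixed $\sigma$, the sorted letters form an arbitrary sequence $c_1\geq\cdots\geq c_p\geq c_{p+1}=0$ that drops strictly at the descents of $\kappa\circ\sigma^{-1}$. Since $|W|=\sum_r r(c_r-c_{r+1})$, these words contribute $q^{\mathrm{maj}(\kappa\circ\sigma^{-1})}/\prod_{r=1}^{p}(1-q^r)$. Now sum over $\sigma\in\mathrm{Ralt}_p$.
\qed

\medskip

From now on, fix $n,k\geq1$ and an integer $M\geq k-1$, and put
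\[
s=n+2k-1,\qquad K=\{0,1,\ldots,k-1\}.
\]
Let $\chi(\cdot)$ be $1$ for a true statement and $0$ for a false one. Over the field $\mathbb{Q}(q^{1/2})$, define
\[
U=\left[q^{(a+b)/2}\,\chi(a\geq b)\right]_{a,b=0}^{M},\qquad T=U^{\tr}U.
\]
For such a matrix $X$, we write $X[A,B]$ for the submatrix with row set $A$ and column set $B$.

Let $Z_p$ be the sum of $q^{|W|}$ over the alternating words of length $p$ with letters at most $M$. Multiplying out the matrices gives, for $m\geq1$,
\begin{equation}\label{entry}
(T^m)_{0,0}=\sum_{a_1,\ldots,a_{2m-1}}U_{a_1,0}\,U_{a_1,a_2}\,U_{a_3,a_2}\cdots U_{a_{2m-1},0}=Z_{2m-1}.
\end{equation}

\begin{thm}\label{hankel}
We have
\[
\det\left[Z_{2(n+i+j)-3}\right]_{i,j=1}^k=q^{-k(k-1)(4k-5)/6}\,\det T^s[K,K].
\]
\end{thm}

\pf The inverse of $[\chi(a\geq b)]$ has $1$ on the diagonal, $-1$ just below it, and $0$ elsewhere. Hence the nonzero entries of $U^{-1}$ are $q^{-a}$ at $(a,a)$ and $-q^{-a-1/2}$ at $(a+1,a)$. So $T^{-1}=U^{-1}(U^{-1})^{\tr}$ is tridiagonal, with entry $-q^{-2a-1/2}$ at $(a,a+1)$. It follows that for $r\in K$, row $0$ of $T^{-r}$ vanishes beyond column $r$, and its entry in column $r$ is
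\[
\prod_{a=0}^{r-1}\left(-q^{-2a-1/2}\right)=\pm q^{-r(2r-1)/2}.
\]

Let $P$ be the matrix whose $i$-th row is row $0$ of $T^{i-k}$, for $1\leq i\leq k$. Then $P=[\,P_0\ \ 0\,]$, where the $k\times k$ matrix $P_0$ is triangular after its rows are reversed, and
\[
(\det P_0)^2=\prod_{r=0}^{k-1}q^{-r(2r-1)}=q^{-k(k-1)(4k-5)/6}.
\]
As $T$ is symmetric, the $(i,j)$ entry of $PT^sP^{\tr}$ is $(T^{(i-k)+s+(j-k)})_{0,0}=(T^{n+i+j-1})_{0,0}$. By \eqref{entry}, this means that
\[
\left[Z_{2(n+i+j)-3}\right]_{i,j=1}^k=PT^sP^{\tr}=P_0\;T^s[K,K]\;P_0^{\tr}.
\]
Taking determinants proves the theorem.
\qed

\section{Proof of Theorem \ref{main}}

In this section, we expand the minor $\det T^s[K,K]$ by the Cauchy--Binet formula
\begin{equation}\label{CB}
\det (XY)[A,C]=\sum_B\det X[A,B]\,\det Y[B,C],
\end{equation}
where $A$, $B$ and $C$ are $k$-subsets of $\{0,1,\ldots,M\}$. Its nonzero terms turn out to be the reverse plane partitions, read diagonal by diagonal.

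For $A=\{a_1<\cdots<a_k\}$ and $B=\{b_1<\cdots<b_k\}$, let $\|A\|=a_1+\cdots+a_k$, and write $B\preceq A$ when
\[
b_1\leq a_1<b_2\leq a_2<\cdots<b_k\leq a_k.
\]

\begin{lem}\label{minor}
We have $\det U[A,B]=q^{(\|A\|+\|B\|)/2}\,\chi(B\preceq A)$.
\end{lem}

\pf Factor $q^{a_i/2}$ out of row $i$ and $q^{b_j/2}$ out of column $j$. Then, working from the bottom up, subtract from each row the one above it. With $a_0=-1$, this leaves the matrix $[\chi(a_{i-1}<b_j\leq a_i)]_{i,j=1}^k$. It has a zero row unless each of the $k$ disjoint intervals $(a_{i-1},a_i]$ meets $B$. That happens exactly when $B\preceq A$, and then the matrix is the identity.
\qed

\begin{thm}\label{rpp}
We have
\[
\det T^s[K,K]=q^{sk(k-1)}\sum_\pi q^{|\pi|},
\]
where $\pi$ ranges over the elements of $\mathrm{RPP}(\delta_{n+2k}/\delta_n)$ with entries at most $M-k+1$.
\end{thm}

\pf Apply \eqref{CB} and Lemma \ref{minor} to the $2s$ factors of $T^s=U^{\tr}U\cdots U^{\tr}U$. We find that $\det T^s[K,K]$ is the sum of $q^{\|A_{-s+1}\|+\cdots+\|A_{s}\|}$ over all sequences
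\begin{equation}\label{chain}
K=A_{-s}\preceq A_{-s+1}\succeq A_{-s+2}\preceq\cdots\succeq A_{s}=K
\end{equation}
of $k$-subsets of $\{0,1,\ldots,M\}$.

Enlarge the shape $\delta_{n+2k}/\delta_n$ to the band
\[
\{(i,j)\in\mathbb{Z}^2\,|\, n<i+j\leq n+2k,\ |j-i|\leq s\},
\]
and extend $\pi$ by zeros on the new squares, which are those with $i\leq0$ or $j\leq 0$. The result weakly increases along rows and columns, and it vanishes on the two extreme diagonals $j-i=\pm s$. Conversely, any nonnegative filling of the band with these two properties vanishes on all the new squares. Indeed, each row $i\leq0$ of the band ends at $(i,i+s)$, and each column $j\leq0$ ends at $(j+s,j)$.

Every diagonal $j-i=d$ of the band has $k$ squares. Their values of $i+j$ are $n+1,n+3,\ldots,n+2k-1$ if $d\equiv s\pmod 2$, and $n+2,n+4,\ldots,n+2k$ otherwise. Let $x_1,\ldots,x_k$ be the entries of a diagonal of the first kind and $y_1,\ldots,y_k$ those of an adjacent diagonal, both read downwards. The row and column conditions between these two diagonals are
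\[
x_1\leq y_1\leq x_2\leq y_2\leq\cdots\leq x_k\leq y_k.
\]
Now add $0,1,\ldots,k-1$ to the successive entries of diagonal $d$, and let $A_d$ be the resulting set. The inequalities above become the relation $\preceq$, the zero diagonals become $K$, and the bound $M-k+1$ becomes $M$. So $\pi\mapsto(A_{-s},\ldots,A_s)$ is a bijection onto the sequences \eqref{chain}. Finally, $\|A_{-s+1}\|+\cdots+\|A_s\|=|\pi|+2s\binom{k}{2}$.
\qed

\medskip

For example, let $n=k=2$, so that $s=5$. With the added zeros shown as $\circ$, the filling
\[
\begin{array}{ccccccc}
     &     & & &     &\circ&     \\
     &     & & &\circ&\circ&\circ\\
     &     & &0&1    &1    &3    \\
     &     &1&2&2    &4    &     \\
     &\circ&1&3&4    &     &     \\
\circ&\circ&2&3&     &     &     \\
     &\circ&4& &     &     &
\end{array}
\]
corresponds to the sequence
\[
01\preceq05\succeq03\preceq14\succeq14\preceq25\succeq03\preceq15\succeq02\preceq04\succeq01,
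\]
where $ab$ stands for $\{a,b\}$.

Since $6s-(4k-5)=6n+8k-1$, Theorems \ref{hankel} and \ref{rpp} together give
\begin{equation}\label{bounded}
\det\left[Z_{2(n+i+j)-3}\right]_{i,j=1}^k=q^N\sum_\pi q^{|\pi|},
\end{equation}
with $\pi$ as in Theorem \ref{rpp}. Let $M\to\infty$. Coefficient by coefficient, the right-hand side tends to the left-hand side of \eqref{formula}, and $Z_{2m+1}$ tends to $\widetilde{E}^*_{2m+1}(q)$ by Lemma \ref{words}. This proves Theorem \ref{main}.
\qed

\end{document}
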